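# Okutsu sequences over arbitrary valued fields: a Hilbert formula, Krasner's constant and depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nart proved that, over a Henselian field, the Okutsu sequences of an algebraic element $\theta$ correspond to the Okutsu frames of its minimal polynomial. We remove the Henselian hypothesis. We then prove an exact formula comparing these objects with the conjugates of $\theta$, valid in every rank and in the presence of defect. It extends Hilbert's formula for the different to arbitrary generators. We also give a necessary and sufficient condition for the main invariant of $\theta$ to equal Krasner's constant, which is the correct form of a conjecture of Nart. Finally, we compute the depth of almost tame $p$-extensions and deduce a conjecture of Nart and Novacoski on Artin–Schreier towers.

## 1. Introduction

### 1.1. Definitions

Let $(K,v)$ be a nontrivially valued field of any rank. Fix an extension of $v$ to $\overline K$, and let $K^h\subset\overline K$ be the henselization. Put $\Gamma=v\overline K$, and let $p$ be the characteristic exponent of the residue field $Kv$.

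Fix $\theta\in\overline K$ of degree $n>1$, with minimal polynomial $F$, and put $L=K(\theta)$. For a monic nonconstant $g\in K[x]$, its *weight* and *distance* are
$$w(g)=\frac{v(g(\theta))}{\deg g},\qquad d(g)=\max_{g(\beta)=0}v(\theta-\beta).$$

An *Okutsu sequence* of $\theta$ is a list $[A_0,\dots,A_r=\{\theta\}]$ of subsets of $\overline K$. The elements of $A_\ell$ have degree $m_\ell$ over $K$, where $1=m_0<\dots<m_r=n$. For $\ell<r$ we require:

- **(O0)** If $\deg_K\beta<m_{\ell+1}$, then $v(\theta-\beta)\le v(\theta-\alpha)$ for some $\alpha\in A_\ell$.
- **(O1)** If the values $v(\theta-\beta)$ in (O0) have a maximum, then $\#A_\ell=1$.
- **(O2)** The map $\alpha\mapsto v(\theta-\alpha)$ is injective on $A_\ell$.
- **(O3)** $v(\theta-\alpha)<v(\theta-\alpha')$ for all $\alpha\in A_\ell$ and $\alpha'\in A_{\ell+1}$.

An *Okutsu frame* is a list $[\Phi_0,\dots,\Phi_r=\{F\}]$ of sets of monic irreducible polynomials satisfying the same axioms, with $\beta$ replaced by a monic nonconstant $g\in K[x]$ and $v(\theta-\,\cdot\,)$ replaced by $w$.

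Okutsu sequences exist, and they all have the same length $r=\operatorname{depth}(\theta)$ [NN2, §1]. The least depth of a generator of $L/K$ is denoted $\operatorname{depth}(L/K)$.

For separable $\theta$, *Krasner's constant* $\omega(\theta)$ is the largest value $v(\theta-\theta')$ over the conjugates $\theta'\ne\theta$. The *main invariant* is
$$\delta(\theta)=\sup\{v(\theta-\beta):\deg_K\beta<n\}.$$
The equation $\delta(\theta)=\omega(\theta)$ means that this supremum exists in $\Gamma$ and equals $\omega(\theta)$.

### 1.2. What was known

**Sequences, frames and chains.** For Henselian $K$, Nart [N1, Thm. 3.4] proved that Okutsu sequences correspond to Okutsu frames, and hence, by [AGNR], to Mac Lane–Vaquié chains. Nart and Novacoski ([NN1]; see [NN2, Thm. 1.3]) showed that, over any valued field, an Okutsu sequence gives the length of these chains and the type of each augmentation. To my knowledge, the correspondence with frames has been proved only for Henselian fields.

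**Conjugates.** Suppose $K$ is Henselian and $L/K$ is tame. Then $\delta(\theta)=\omega(\theta)$ [SK], and the Okutsu sequence determines the multiset of values $v(\theta-\theta')$ ([Mo], [N1, Thm. 4.5]). For defect extensions, Novacoski [No1] gave examples in which the tame statements fail. Dutta and Novacoski [DN] bounded the number of these values.

Nart [N1] conjectured that $\delta(\theta)=\omega(\theta)$ in rank one whenever $Lv/Kv$ is separable and $e(L/K)$ is prime to $p$. This cannot hold as stated: in rank one, Kuhlmann's dependent Artin–Schreier defect extensions [Ku] have $\delta<\omega=0$. On the positive side, there are approximation theorems over perfect and deeply ramified fields of rank one ([Ax], [T1, Prop. 3.1.7]).

**The different.** It has been computed from Mac Lane–Vaquié chains by Nart [N3] in the discrete case and by Maex [Ma] in rank one. In arbitrary rank, Novacoski [No2] computed the trace ideal of immediate unibranched extensions of depth one. He gives no formula for higher depth.

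**Depth.** Defectless unibranched extensions of depth one are characterized in [NN1]. Nart and Novacoski [NN2, Conj. 4.1] conjectured that, over certain perfect Henselian subfields of a Hahn field, an Artin–Schreier tower has depth one if and only if it is a compositum of Artin–Schreier extensions. They proved the "if" direction.

### 1.3. New results

For $t\in\Gamma$, let $B_t=\{\beta\in\overline K:v(\theta-\beta)\ge t\}$. Let $N_t(g)$ be the number of roots of $g\ne0$ in $B_t$, counted with multiplicity. Put
$$m(t)=\min_{\beta\in B_t}\deg_K\beta,\qquad j(t)=\min\{N_t(g):0\neq g\in K[x],\ N_t(g)>0\}.$$

**Theorem A.** *Let $(K,v)$ be arbitrary. Taking minimal polynomials, and keeping one polynomial of each weight, turns an Okutsu sequence of $\theta$ into an Okutsu frame of $F$. Conversely, choosing for each member of a frame a root closest to $\theta$ gives an Okutsu sequence.*

*Moreover, if $\phi\in\Phi_\ell$ and $d(\Phi_{\ell-1})<t\le d(\phi)$, where $\Phi_{-1}=\emptyset$, then $j(t)=N_t(\phi)$.*

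Thus $j$ can be read off from any frame. The next theorem shows that the integral of $j-1$ does not depend on the generator.

For a finite separable extension $E'/E$ of Henselian fields between $K$ and $\overline K$, put
$$\mathcal D(E'/E)=\{\gamma\in\Gamma:\ \operatorname{Tr}_{E'/E}(z)=1\text{ and }v(z)\ge-\gamma\text{ for some }z\in E'\}.$$
This is a final segment of $\Gamma$ contained in $\Gamma_{\ge0}$. For local fields, its minimum is the logarithmic different. If $vE'=vE$, it is generated by the values of the trace ideal $\operatorname{Tr}(\mathcal O_{E'})$.

A *step function* on $\Gamma$ is a $\mathbb Q$-linear combination of indicator functions of bounded intervals $(a,b]$. Its integral is defined by linearity from $\int 1_{(a,b]}=b-a\in\Gamma$. For a function $h$, let $\int^*h$ be the final segment generated by the integrals of all step functions $u\ge h$. In rank one, the infimum of $\int^*(j-1)$ is the ordinary integral.

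**Theorem B (Hilbert formula).** *For every $(K,v)$ and every separable $\theta$,*
$$\mathcal D(LK^h/K^h)=\int^*\bigl(j(t)-1\bigr)\,dt .$$

For a uniformizer of a totally ramified Galois extension of local fields, this is the logarithmic form of Hilbert's formula. For immediate extensions it computes the trace ideal in every depth. Compared with [N3] and [Ma], the formula holds in every rank, determines the exact cut, and has a nonnegative integrand that compares approximations with conjugates, as we now explain.

For the remaining theorems, **$K$ is Henselian and $\theta$ is separable**. The stabilizer of $B_t$ in $\operatorname{Aut}(\overline K/K)$ is $\{\sigma:v(\sigma\theta-\theta)\ge t\}$. It equals $\operatorname{Aut}(\overline K/K_t)$ for a unique field $K\subseteq K_t\subseteq L$. Put $s(t)=[K_t:K]$. We shall see that $j=m/s$.

Let $\omega_0<\dots<\omega_{k-1}=\omega(\theta)$ be the distinct values $v(\theta-\theta')$ with $\theta'\neq\theta$. Put $E_i=K_{\omega_i}$ and $E_k=L$. We call
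$$K=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_k=L$$
the *Krasner tower* of $\theta$. Borrowing a term of Temkin [T2], we call $E'/E$ *almost tame* if $\Gamma_{>0}\subseteq\mathcal D(E'/E)$.

**Theorem C.** *We have $\delta(\theta)=\omega(\theta)$ if and only if there is a field $E'$ with $E_{k-1}\subsetneq E'\subseteq L$ such that $E'/E_{k-1}$ is almost tame.*

**Theorem D.** *The following are equivalent.*

1. *$L/K$ is almost tame.*
2. *$m(t)=s(t)$ for all but finitely many $t$.*
3. *For $\ell<r$, the suprema $\delta_\ell=\sup_{\alpha\in A_\ell}v(\theta-\alpha)$ exist in $\Gamma$, and the multiset $\{v(\theta-\theta'):\theta'\ne\theta\}$ is obtained by listing each $\delta_\ell$ exactly $n/m_\ell-n/m_{\ell+1}$ times.*
4. *$\delta(\eta)=\omega(\eta)$ for every $\eta\in L\setminus K$.*

*Suppose these hold, and let $q_i$ be the degree of $E_{i+1}$ over the maximal tame subextension of $E_{i+1}/E_i$. Then $j(\omega_i)=q_i$, and $j(t)=1$ for all other $t$. Consequently,*
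$$\operatorname{depth}(\theta)=k+\#\{i:1<q_i<[E_{i+1}:E_i]\}.$$

Condition (3) is the conclusion of [N1, Thm. 4.5], so Theorem D gives its exact range of validity. By (4), Nart's conjecture holds over a given field $K$ exactly when all the extensions it concerns are almost tame.

**Theorem E.** *Suppose $Kv$ is separably closed of characteristic $p>0$. Let $L/K$ be almost tame, with Galois closure $M/K$ of $p$-power degree. Put*
$$H=\operatorname{Gal}(M/L),\qquad G_0=\operatorname{Gal}(M/K),\qquad G_{i+1}=H\,G_i^p\,[G_i,G_i].$$
*Then $\operatorname{depth}(L/K)=\min\{i:G_i=H\}$. In particular, if $L/K$ is Galois, its depth is the Frattini length of its Galois group.*

**Corollary F.** *Let $K$ be perfect and Henselian, of characteristic $p>0$ and rank one, with algebraically closed residue field. A nontrivial Artin–Schreier tower over $K$ has depth one if and only if it is a compositum of Artin–Schreier extensions of $K$. In particular, the conjecture of Nart and Novacoski is true.*

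The proofs use several classical ideas: Euler's trace formula, Okutsu's products of key polynomials, the Herbrand function, Ax's use of derivatives [Ax], and Tate's averaging by elements of trace one [Ta].

## 2. Proof of Theorem A

In this section $K$ is arbitrary. By (O0), for $\ell<r$,
$$m(t)<m_{\ell+1}\iff A_\ell\cap B_t\ne\emptyset\iff m(t)\le m_\ell. \tag{1}$$
By (O0) and (O3), $m(v(\theta-\alpha))=m_\ell$ for $\alpha\in A_\ell$. Hence the values of $m$ smaller than $n$ are exactly $m_0,\dots,m_{r-1}$.

Fix $t\in\Gamma$ and $c\in\overline K$ with $v(c)=t$. For $0\ne g\in\overline K[x]$, write $g(\theta+cX)=\sum b_iX^i$ and put $\mu_t(g)=\min_i v(b_i)$. This is a Gauss valuation. Factoring $g$ into linear factors shows that $N_t(g)$ is the largest $i$ with $v(b_i)=\mu_t(g)$. It also shows that, for monic $g$,
$$\mu_t(g)=\sum_{g(\beta)=0}\min\{t,v(\theta-\beta)\}.\tag{2}$$
In particular, $\mu_t(g)=v(g(\theta))$ if $d(g)\le t$.

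The next lemma is essentially known in the language of key polynomials and minimal pairs; see [N2, Thm. 3.9], [Du] and [DG]. We include a direct proof.

**Lemma 1.** *Let $\phi\in K[x]$ be monic of degree $m(t)$, with a root in $B_t$. Let $0\ne g=\sum a_i\phi^i$, where $a_i\in K[x]$ and $\deg a_i<\deg\phi$.*

- (a) *$\mu_t(g)=\min_i\mu_t(a_i\phi^i)$, and $N_t(\phi)$ divides $N_t(g)$. Hence $j(t)=N_t(\phi)$.*
- (b) *If $g$ is monic and nonconstant, then $\mu_t(g)/\deg g\le\mu_t(\phi)/\deg\phi$. The inequality is strict if $N_t(g)=0$.*
- (c) *$j(t)$ is a power of $p$, and it does not change when $K$ is replaced by $K^h$.*

*Proof.* (a) A nonzero $a_i$ has no root in $B_t$, so $N_t(a_i\phi^i)=iN_t(\phi)$. The terms of least value therefore have reductions of distinct degrees in $X$, and cannot cancel. This gives the formula for $\mu_t(g)$. It also gives $N_t(g)=i_0N_t(\phi)$, where $i_0$ is the largest index attaining the minimum.

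(b) The $\phi$-expansion of $g^{\deg\phi}$ has top term $\phi^{\deg g}$, so (a) gives the inequality. In case of equality, the top term attains the minimum, so $N_t(g^{\deg\phi})>0$.

(c) Put $j=j(t)$. Suppose that $\binom ji\ne0$ in $Kv$ for some $0<i<j$. After scaling, $\phi(\theta+cX)$ reduces to a polynomial of degree $j$, whose $i$-th Hasse derivative has degree $j-i>0$. So the $i$-th Hasse derivative of $\phi$ is nonzero and has a root in $B_t$. This contradicts $\deg\phi=m(t)$. All these binomial coefficients therefore vanish, and $j$ is a power of $p$.

Now extend $\mu_t$ to an algebraic closure of $\overline K(x)$. The henselization of $K(x)$ contains $K^h(x)$ and is immediate over $K(x)$. So for $0\ne g\in K^h[x]$ there are nonzero $a,b\in K[x]$ with $\mu_t(bg-a)>\mu_t(bg)$. Then $N_t(bg)=N_t(a)$, so $N_t(g)=N_t(a)-N_t(b)$ is divisible by $j(t)$. Thus $j(t)$ is the same over $K^h$. ∎

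*Proof of Theorem A.* In this proof, polynomials are monic, nonconstant and in $K[x]$. Call $\phi$ of degree less than $n$ *$d$-optimal* if $d(g)<d(\phi)$ whenever $\deg g<\deg\phi$. Define *$w$-optimal* in the same way.

If $\phi$ is $d$-optimal, then $\deg\phi=m(d(\phi))$. Lemma 1(b) with $t=d(\phi)$, together with (2), gives for all $g$:
$$d(g)\le d(\phi)\Rightarrow w(g)\le w(\phi),\qquad d(g)<d(\phi)\Rightarrow w(g)<w(\phi).\tag{3}$$
So $d$-optimal polynomials are $w$-optimal.

Given $g$ of degree less than $n$, choose $g^*$ of least degree with $d(g^*)\ge d(g)$. Then $g^*$ is $d$-optimal, $\deg g^*\le\deg g$, and $w(g^*)\ge w(g)$ by (3). If $g$ is not $d$-optimal, then $\deg g^*<\deg g$, so $g$ is not $w$-optimal. We have shown:

- The two notions of optimality coincide.
- The functions $d$ and $w$ induce the same preorder on optimal polynomials.
- For $1<a\le n$, the optimal polynomials of degree less than $a$ are cofinal among all polynomials of degree less than $a$, both for $d$ and for $w$.

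Define a *$d$-frame* by using $d$ instead of $w$ in the definition of a frame. By (O0) and (O3), all members of a frame or a $d$-frame, other than $F$, are optimal. The three facts above then show that frames and $d$-frames are the same objects.

Next, $\{d(g):\deg g<a\}$ is a cofinal subset of $\{v(\theta-\beta):\deg_K\beta<a\}$. Hence choosing closest roots turns a $d$-frame into an Okutsu sequence.

Conversely, take an Okutsu sequence, and write $\phi_\alpha$ for the minimal polynomial of $\alpha$. Since $d(\phi_\alpha)\ge v(\theta-\alpha)$, the same cofinality shows that the $\phi_\alpha$ satisfy (O0) and (O1) for $d$. If $\alpha\in A_\ell$ and $\alpha'\in A_{\ell+1}$, then (O0) gives $\alpha''\in A_\ell$ with
$$d(\phi_\alpha)\le v(\theta-\alpha'')<v(\theta-\alpha')\le d(\phi_{\alpha'}).$$
This is (O3). In particular the $\phi_\alpha\neq F$ are optimal, so keeping one polynomial of each weight ensures (O2).

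In the last assertion of the theorem, (1) gives $m(t)=m_\ell$. So Lemma 1(a) applies. ∎

## 3. Proof of Theorem B

By Lemma 1(c), we may replace $K$ by $K^h$. If $\theta\in K^h$, then $j=1$ and both sides equal $\Gamma_{\ge0}$. **From now on, $K$ is Henselian and $\theta$ is separable of degree $n>1$.** All $K$-automorphisms of $\overline K$ then preserve $v$.

**Step 1: conjugate balls.** If $\beta\in B_t$, every automorphism fixing $\beta$ stabilizes $B_t$. Since $K_t/K$ is separable, it follows that
$$K_t\subseteq K(\beta)\qquad(\beta\in B_t).\tag{4}$$

The ball $B_t$ has $s(t)$ conjugates, and they are pairwise disjoint. Let $g\in K[x]$ be monic and irreducible, with a root in $B_t$. All its roots lie in these balls, and each ball contains the same number of them. Thus $\deg g=s(t)N_t(g)$. With Lemma 1(a), this gives
$$m(t)=s(t)j(t),\qquad m(t)\mid\deg g,\qquad N_t(F)=n/s(t).\tag{5}$$
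In particular, $m_\ell\mid m_{\ell+1}$.

Put $\psi(t)=\mu_t(F)/n$. A summand in (2) depends only on the conjugate ball containing $\beta$. So $\mu_t(g)/\deg g=\psi(t)$ for $g$ as above. Taking $t=d(g)$, we get
$$w(g)=\psi(d(g))\qquad(g\ne F\text{ monic and irreducible}).\tag{6}$$
By (2) and (5), for $a\le b$,
$$\psi(b)-\psi(a)=\frac1n\int_a^bN_t(F)\,dt=\int_a^b\frac{dt}{s(t)}.\tag{7}$$

**Step 2: generators of $\mathcal D$.** Euler's formula says that, if $g\in K[x]$ and $\deg g<n$, the trace of $g(\theta)/F'(\theta)$ is the coefficient of $x^{n-1}$ in $g$. Hence $\mathcal D(L/K)$ is generated by the values $v(F'(\theta))-v(g(\theta))$, with $g$ monic of degree $n-1$.

Fix an Okutsu frame and put $e_\ell=m_{\ell+1}/m_\ell$. Let $g$ be monic of degree $m_{\ell+1}-1$, and choose $\phi_\ell\in\Phi_\ell$ with $d(\phi_\ell)\ge d(g)$. The $\phi_\ell$-expansion of $g$ has top term $g_1\phi_\ell^{e_\ell-1}$, where $g_1$ is monic of degree $m_\ell-1$. Lemma 1(a) with $t=d(\phi_\ell)$ gives
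$$v(g(\theta))=\mu_t(g)\le v(g_1(\theta))+(e_\ell-1)\,v(\phi_\ell(\theta)).$$

Start with $\ell=r-1$, apply the same argument to $g_1$, and continue. We find that every monic $g$ of degree $n-1$ has value at most that of some product $\prod_{\ell<r}\phi_\ell^{e_\ell-1}$. Each such product is itself monic of degree $n-1$. By (6), $\mathcal D(L/K)$ is therefore generated by the values
$$\Delta=v(F'(\theta))-\sum_{\ell<r}(m_{\ell+1}-m_\ell)\,\psi(t_\ell),\qquad t_\ell=d(\phi_\ell),\quad\phi_\ell\in\Phi_\ell .$$

**Step 3: $\Delta$ is an integral.** For a given choice of the $\phi_\ell$, define
$$\widetilde m(t)=1+\sum_{\ell:\ t_\ell<t}(m_{\ell+1}-m_\ell).$$
This function is nondecreasing, and $m\le\widetilde m\le n$ by (1).

Choose $a$ smaller, and $b$ larger, than all the $t_\ell$ and $\omega_i$. By (2), $\psi(a)=a$ and $v(F'(\theta))=n\psi(b)-b$. So (7) gives
$$\Delta=\psi(b)-b+\sum_{\ell<r}(m_{\ell+1}-m_\ell)\bigl(\psi(b)-\psi(t_\ell)\bigr)=\int_a^b\Bigl(\frac{\widetilde m(t)}{s(t)}-1\Bigr)dt .$$
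The integrand vanishes outside $(a,b]$. It is a step function, and it is at least $j-1$ by (5). Hence $\mathcal D(L/K)\subseteq\int^*(j-1)$.

**Step 4: the reverse inclusion.** Let $u\ge j-1$ be a step function, and put $U=s\cdot(u+1)$, so that $U\ge m$. Choose $b_1<\dots<b_h$ such that $U$ is constant on $(-\infty,b_1]$ and on each $(b_i,b_{i+1}]$, and $U=n$ on $(b_h,\infty)$.

By (1), for each $\ell<r$ we can choose $\phi_\ell\in\Phi_\ell$ such that $t_\ell\ge b_i$ for every $i$ with $m(b_i)=m_\ell$. Then $\widetilde m(b_i)\le m(b_i)\le U(b_i)$ for all $i$. Since $\widetilde m$ is nondecreasing and at most $n$, we get $\widetilde m\le U$ everywhere. Thus $\int u\ge\Delta$, and so $\int u\in\mathcal D(L/K)$. ∎

**Example.** Examples A1 and A2 of [N1] give two generators of one quartic extension of $\mathbb Q_2$. For the first, $j=2$ on $(1/2,5/8]$ and $j=4$ on $(5/8,2/3]$. For the second, $j=4$ on $(1/4,1/3]$. Elsewhere $j=1$. Both integrals equal $1/4$.

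## 4. Proof of Theorem C

We first record three facts about almost tame extensions.

**(T1)** *If $K\subseteq E\subseteq L$, then $L/K$ is almost tame if and only if $L/E$ and $E/K$ are.*

Suppose $\operatorname{Tr}_{L/K}z=1$, and put $y=\operatorname{Tr}_{L/E}z$. Then $v(z)\le v(y)\le0$. The elements $y$ and $z/y$ have trace one in $E/K$ and $L/E$ respectively, and both have value at least $v(z)$. For the converse, multiply elements of trace one.

**(T2)** *If $E'/E$ is tame, then $0\in\mathcal D(E'/E)$* (cf. [Kh]).

The residue trace of the maximal unramified subextension is surjective, and the remaining degree is a unit.

**(T3)** *If $K$ is perfect of characteristic $p>0$ and rank one, every finite extension is almost tame.*

If $z$ has trace one, so does $z^{1/p^i}$, and its value is $v(z)/p^i$. The same conclusion holds for perfectoid fields, by almost purity [GR, §6.6].

**Lemma 2 (averaging).** *Let $K_t\subseteq E'\subseteq L$ and $\varepsilon\in\mathcal D(E'/K_t)$. If $f\in E'[x]$ is monic and nonconstant, with all its roots in $B_t$, then $m(t-\varepsilon)\le s(t)\deg f$.*

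*Proof.* Put $q=\deg f$. A monic polynomial $\sum_i c_i(x-\theta)^{q-i}$ has all its roots in $B_t$ if and only if $v(c_i)\ge it$ for all $i\ge1$. Every $K_t$-conjugate $\sigma f$ has this property.

Choose $z\in E'$ of trace one over $K_t$, with $v(z)\ge-\varepsilon$. Summing over the $K_t$-embeddings of $E'$, we get a monic polynomial $\sum_\sigma\sigma(z)\,\sigma f\in K_t[x]$ of degree $q$. Its coefficients satisfy $v(c_i)\ge it-\varepsilon\ge i(t-\varepsilon)$ for $i\ge1$. So its roots lie in $B_{t-\varepsilon}$, and they have degree at most $s(t)q$ over $K$. ∎

The next lemma goes in the opposite direction: it produces an element of trace one from a single element $\eta$.

**Lemma 3.** *Let $K\subseteq E\subseteq L$, and let $\eta\in L$ have degree $D>1$ over $E$. Let $\rho$ be the minimum of $v(\eta'-\eta)$ over the $E$-conjugates $\eta'$ of $\eta$. Then there is a field $E'$ with $E\subsetneq E'\subseteq E(\eta)$ and*
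$$(D-1)(\rho-v(\eta))\in\mathcal D(E'/E).$$

*Proof.* The stabilizer in $\operatorname{Aut}(\overline K/E)$ of the open ball $\{\beta:v(\beta-\eta)>\rho\}$ is a proper subgroup containing the stabilizer of $\eta$. Let $E'\subseteq E(\eta)$ be the corresponding field.

Factor the minimal polynomial of $\eta$ over $E$ as $PQ$, where $P$ is its minimal polynomial over $E'$. The roots $\beta$ of $P$ satisfy $v(\beta-\eta)>\rho$, and those of $Q$ satisfy $v(\beta-\eta)=\rho$. Put
$$z=\operatorname{Tr}_{E(\eta)/E'}\frac{\eta^{D-1}}{(PQ)'(\eta)}=\sum_{P(\beta)=0}\frac{\beta^{D-1}}{P'(\beta)Q(\beta)}.$$
By Euler's formula, $\operatorname{Tr}_{E'/E}z=1$.

Let $\mathcal O$ be the valuation ring of $\overline K$, and choose $c$ with $v(c)=\rho$. All conjugates of $\eta$ have the same value, so $c/\eta\in\mathcal O$. Put $P_1(X)=c^{-\deg P}P(\eta+cX)$, and define $Q_1$ likewise. Then
$$z=\Bigl(\frac\eta c\Bigr)^{D-1}\sum_{P_1(\xi)=0}\frac{(1+c\xi/\eta)^{D-1}}{P_1'(\xi)\,Q_1(\xi)}.$$

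The polynomials $P_1,Q_1\in\mathcal O[X]$ are monic, and their resultant is a unit. So $Q_1$ is invertible in $\mathcal O[X]/(P_1)$. In this ring, $(1+cX/\eta)^{D-1}/Q_1$ is represented by some $R\in\mathcal O[X]$ with $\deg R<\deg P$. By Lagrange interpolation, the last sum is the coefficient of $X^{\deg P-1}$ in $R$, so it lies in $\mathcal O$. Hence $v(z)\ge-(D-1)(\rho-v(\eta))$. ∎

*Proof of Theorem C.* Put $\omega=\omega(\theta)$, $E=E_{k-1}=K_\omega$ and $N=[L:E]$. For $t>\omega$ we have $m(t)=s(t)=n$. Since $\Gamma$ is densely ordered, $\delta(\theta)=\omega$ holds if and only if $m(\omega-\varepsilon)<n$ for every $\varepsilon>0$.

Suppose that $E\subsetneq E'\subseteq L$ and that $E'/E$ is almost tame. Apply Lemma 2 with $t=\omega$ to the minimal polynomial of $\theta$ over $E'$. For every $\varepsilon>0$ it gives
$$m(\omega-\varepsilon)\le[E:K]\,[L:E']<n.$$

Conversely, suppose $\delta(\theta)=\omega$. Take any $\varepsilon>0$ small enough that $K_{\omega-\varepsilon}=E$. Choose $\alpha\in B_{\omega-\varepsilon}$ with $\deg_K\alpha<n$, and let $f$ be its minimal polynomial over $E$. By (4), $a=\deg f<N$. All roots of $f$ lie in $B_{\omega-\varepsilon}$, so $\eta=f(\theta)$ satisfies
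$$v(\eta)\ge a(\omega-\varepsilon).$$

Choose distinct $E$-conjugates $\theta_0,\dots,\theta_a$ of $\theta$. Their pairwise differences have value exactly $\omega$. Lagrange's formula for the leading coefficient of $f-\eta$ reads
$$1=\sum_{i=0}^a\frac{f(\theta_i)-\eta}{\prod_{h\ne i}(\theta_i-\theta_h)}.$$
Hence $v(f(\theta_i)-\eta)\le a\omega$ for some $i$. The element $f(\theta_i)$ is an $E$-conjugate of $\eta$. So $\eta\notin E$, and in the notation of Lemma 3 we have $\rho-v(\eta)\le a\varepsilon$. That lemma gives a field $E'$ with
$$E\subsetneq E'\subseteq L,\qquad N^2\varepsilon\in\mathcal D(E'/E).$$

There are only finitely many fields $E'$ with $E\subsetneq E'\subseteq L$. If none were almost tame over $E$, some $\gamma>0$ would lie outside all the final segments $\mathcal D(E'/E)$. Taking $\varepsilon\le\gamma/N^2$ gives a contradiction. ∎

## 5. Proof of Theorem D

**Lemma 4.** *Let $K=L_0\subsetneq\dots\subsetneq L_h$ be finite separable extensions, with $L_{i+1}=L_i(\eta_i)$. There are $c_i\in K^*$ such that $\xi=\sum c_i\eta_i$ generates $L_h$, its Krasner tower contains every $L_i$, and*
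$$v(\sigma\xi-\xi)=v(c_i)+v(\sigma\eta_i-\eta_i)$$
*whenever $\sigma$ is the identity on $L_i$ but not on $L_{i+1}$.*

*Proof.* Choose the $c_i$ successively, so that $v(c_i\eta_i)$ exceeds all the finite values $v(c_l(\sigma\eta_l-\eta_l))$ with $l<i$. For $\sigma$ as in the statement, the terms of $\sigma\xi-\xi$ with index less than $i$ vanish. The term with index $i$ has smaller value than all later ones. This proves the formula and shows that $\xi$ generates $L_h$.

The values obtained for the index $i$ are at least $v(c_i\eta_i)$, so they exceed all those obtained for smaller indices. If $t$ is the least value for the index $i$, then $v(\sigma\xi-\xi)\ge t$ holds exactly when $\sigma$ is the identity on $L_i$. So $L_i$ belongs to the Krasner tower of $\xi$. ∎

In the following implications, (1)–(4) denote the conditions of Theorem D.

**(1)⇒(2).** Let $t\notin\{\omega_0,\dots,\omega_{k-1}\}$, and choose $\varepsilon>0$ with $K_{t+\varepsilon}=K_t$. By (T1), Lemma 2 applies at $t+\varepsilon$, with $E'=L$ and $f=x-\theta$. It gives $m(t)\le s(t)$. So $j(t)=1$.

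**(2)⇒(1).** Let $S$ be the finite set on which $j\ne1$. For every $\varepsilon>0$ we have $j-1\le n\sum_{t\in S}1_{(t-\varepsilon,t]}$. By Theorem B, $n\,\#S\,\varepsilon\in\mathcal D(L/K)$. Since $\Gamma$ is divisible, $L/K$ is almost tame.

**(2)⇔(3).** Under (2), the initial segment $\{t:m(t)\le m_\ell\}$ differs by a finite set from $\{t:s(t)\le m_\ell\}$. The latter has the form $(-\infty,\omega_i]$. By equation (1) and the density of $\Gamma$, $\delta_\ell$ exists. So in both directions we may assume that the $\delta_\ell$ exist.

The number of conjugates $\theta'\neq\theta$ with $v(\theta-\theta')\ge t$ is $n/s(t)-1$. If $t$ is none of the $\delta_\ell$, the number of entries at least $t$ in the proposed list is
$$\sum_{\ell<r:\ m(t)\le m_\ell}\Bigl(\frac n{m_\ell}-\frac n{m_{\ell+1}}\Bigr)=\frac n{m(t)}-1.$$
Two finite multisets in $\Gamma$ coincide if and only if these counting functions agree outside a finite set. This proves the equivalence.

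**(1)⇒(4).** This follows from (T1) and Theorem C, applied to $\eta$.

**(4)⇒(1).** Take a maximal chain of fields from $K$ to $L$, and let $E\subsetneq E'$ be consecutive terms. By Lemma 4, $E'/K$ has a generator $\xi$ whose Krasner tower contains $E$. By maximality, the last step of that tower is $E'/E$, and this step has no proper intermediate field. Theorem C, applied to $\xi$, shows that $E'/E$ is almost tame. By (T1), so is $L/K$.

**The value of $j$ at $\omega_i$.** Assume that $L/K$ is almost tame. Put $t=\omega_i$, $E=E_i$ and $E'=E_{i+1}$. Let $E^{\rm ram}$ be the ramification field of $E$. Recall that $E^{\rm ram}/E$ is Galois and that $T=E'\cap E^{\rm ram}$ is the maximal tame subextension of $E'/E$. Also, every $\sigma\in W=\operatorname{Aut}(\overline K/E^{\rm ram})$ satisfies $v(\sigma y-y)>v(y)$ for all $y\in\overline K^{\,*}$.

Choose $c$ with $v(c)=t$. Partition $B_t$ into classes according to the residue of $(\beta-\theta)/c$. For $\sigma\in W$ and $\beta\in B_t$, taking $y=\beta-\theta$ gives
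$$v\bigl((\sigma\beta-\beta)-(\sigma\theta-\theta)\bigr)>t .$$
So $\sigma$ acts on the classes as translation by the residue of $(\sigma\theta-\theta)/c$. This translation is trivial exactly when $\sigma$ is the identity on $E'$. Hence every $W$-orbit of classes has size
$$[E'E^{\rm ram}:E^{\rm ram}]=[E':T]=q_i.$$
A polynomial over $K$ has equally many roots in all classes of one orbit. Therefore $q_i\mid j(t)$.

For the opposite inequality, choose $t'>t$ with no $\omega_h$ in $(t,t']$. Then $K_{t'}=E'$ and $j(t')=1$. By equation (4), there is $\alpha\in B_{t'}$ with $K(\alpha)=E'$. Its minimal polynomial over $T$ has degree $q_i$, and all its roots lie in $B_t$. By (T2) and Lemma 2 with $\varepsilon=0$, we get $m(t)\le s(t)q_i$. Thus $j(t)=q_i$.

The values of $m$ are therefore the numbers $[E_i:K]$ and $q_i[E_i:K]$. Counting those smaller than $n$ gives the formula for the depth. ∎

## 6. Proofs of Theorem E and Corollary F

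Call a tower of fields *elementary* if each step is a nontrivial Galois extension whose group is an elementary abelian $p$-group. We show that $\operatorname{depth}(L/K)$ is the least length of an elementary tower from $K$ to $L$.

Every finite extension of $K$ has separably closed residue field, so its tame extensions have degree prime to $p$. This has two consequences. First, for every generator $\theta$ of $L$ we have $q_i=[E_{i+1}:E_i]$. By Theorem D,
$$\operatorname{depth}(\theta)=k,\text{ the number of distinct values }v(\theta-\theta'),\ \theta'\neq\theta.\tag{8}$$
Second, $G_0$ is its own ramification group:
$$v(\sigma y-y)>v(y)\qquad(\sigma\in G_0,\ y\in M^*).\tag{9}$$

**Every Krasner tower is elementary.** Choose $c$ with $v(c)=\omega_i$. For $\sigma\in\operatorname{Gal}(M/E_i)$, let $\chi(\sigma)$ be the residue of $(\sigma\theta-\theta)/c$. We have
$$\sigma\tau\theta-\theta=\sigma(\tau\theta-\theta)+(\sigma\theta-\theta).$$
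By (9), $\chi$ is therefore a homomorphism to the additive group of $\overline Kv$. Its kernel is $\operatorname{Gal}(M/E_{i+1})$. So $E_{i+1}/E_i$ is Galois with elementary abelian group. By (8), each generator $\theta$ gives an elementary tower of length $\operatorname{depth}(\theta)$.

**Every elementary tower gives a generator.** Let $E'/E$ be a step of an elementary tower of length $h$ from $K$ to $L$, and let $A$ be its Galois group. Since $Kv$ is infinite, $A$ embeds in the additive group of $Kv$. Lift such an embedding to a map $a:A\to\mathcal O_K$.

The finitely many elements $a(\sigma\tau)-a(\sigma)-a(\tau)$ have positive value. Choose $\varepsilon>0$ smaller than all these values. By (T1), there is $z\in E'$ with $\operatorname{Tr}_{E'/E}z=1$ and $v(z)\ge-\varepsilon$. Put
$$\eta=-\sum_{\tau\in A}a(\tau)\,\tau z .$$
Then
$$\sigma\eta-\eta=a(\sigma)+\sum_{\tau\in A}\bigl(a(\sigma\tau)-a(\sigma)-a(\tau)\bigr)\,\sigma\tau z .$$
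The last sum has positive value. Hence $v(\sigma\eta-\eta)=0$ for all $\sigma\ne1$, and in particular $E'=E(\eta)$.

Apply Lemma 4 to the elements $\eta$ obtained for the $h$ steps. It gives a generator $\xi$ of $L$ for which the values $v(\xi-\xi')$, $\xi'\neq\xi$, take exactly $h$ distinct values. By (8), $\xi$ has depth $h$.

**The shortest elementary tower.** Elementary towers correspond to chains $G_0=H_0\supsetneq\dots\supsetneq H_h=H$ with $H_{i+1}\supseteq H_i^p[H_i,H_i]$. By induction, $G_i\subseteq H_i$ for any such chain, so $G_h=H$.

On the other hand, $G_i^p[G_i,G_i]$ is the Frattini subgroup of the $p$-group $G_i$. So $G_{i+1}=G_i$ only if $G_i=H$. The $G_i$ themselves therefore form such a chain until they reach $H$. This proves Theorem E. ∎

*Proof of Corollary F.* The Galois closure of an Artin–Schreier tower has $p$-power degree, and the tower is almost tame by (T3). By Theorem E, it has depth one exactly when it is Galois with elementary abelian group. By Artin–Schreier theory, this means that it is a compositum of Artin–Schreier extensions of $K$.

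The fields in [NN2, Conj. 4.1] are perfect and Henselian, and lie between $\kappa(y)$ and the Hahn field $\kappa((y^{\mathbb Q}))$, with $\kappa$ algebraically closed of characteristic $p$. They have rank one and residue field $\kappa$, so the corollary applies to them. ∎

**Remark.** The hypothesis on the residue field cannot be dropped. Let $K$ be the perfect hull of $\mathbb F_p((y))$, put $\wp(x)=x^p-x$, and let $\wp(\wp(\theta))=1/y$. Then $L/K$ is an Artin–Schreier tower.

The defining polynomial is separable and its roots have value $-1/p^2$. So it is irreducible over $\overline{\mathbb F}_p((y))$, and over the perfect hull of that field. Thus $[L:K]=p^2$ and $Lv=\mathbb F_p$, and $L/K$ has no nontrivial tame subextension. The conjugates of $\theta$ differ from $\theta$ by the $p^2$ constants in $\ker(\wp\circ\wp)$. So $\theta$ has depth one by Theorem D, although $L/K$ is not Galois.
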